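\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue},urlcolor={red}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\bV}{{\mathbb V}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\dint}{\,\mathrm{d}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A short proof of higher order moment bounds for SPDE]{A short proof of the higher order moment bounds for SPDE with locally monotone coefficients}
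\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper gives a short proof of the theorem of Gnann, Hoogendijk and Veraar on well-posedness and $L^p$-moments of variational SPDEs under a $p$-dependent coercivity condition. Both moment bounds in that theorem are read off from one pathwise inequality for the running maximum of the energy. This replaces all applications of the Burkholder--Davis--Gundy inequality and of Gronwall's lemma, and yields explicit constants. Existence and uniqueness are proved in full.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the stochastic evolution equation
\begin{equation}\label{eq:SPDE}
\mathrm{d}u(t) = A(t,u(t))\dint t + B(t,u(t))\dint W(t), \qquad u(0)=u_0,
\end{equation}
posed on a Gelfand triple $(V,H,V^*)$ and driven by a cylindrical Brownian motion $W$ on a Hilbert space $U$. The operator $B$ need only be defined on $V$, so gradient noise is allowed.

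For monotone coefficients, well-posedness with finite second moments goes back to Pardoux \cite{Par} and to Krylov and Rozovskii \cite{KR}. Locally monotone coefficients were treated in \cite{LR10,LR15,BLZ}, under restrictions on the growth of $B$. Brze\'zniak and Veraar \cite{BV} showed that classical coercivity does not guarantee moments of order $p>2$. Neelima and \v{S}i\v{s}ka \cite{NS} obtained such moments from a stronger condition, but for the supremum in time they reached only the orders below $p$. Gnann, Hoogendijk and Veraar \cite{GHV} then proved that the weaker condition
\begin{equation}\label{eq:coercintro}
2\lb A(t,v),v\rb + \|B(t,v)\|_{\calL_2}^2 + (p-2)\frac{\|B(t,v)^*v\|_U^2}{\|v\|_H^2} \le -\theta\|v\|_V^\alpha + f(t) + K_c\|v\|_H^2,
\end{equation}
together with standard hypotheses, gives well-posedness and bounds for both
\begin{equation}\label{eq:twoterms}
\E\sup_{t\in[0,T]}\|u(t)\|_H^p \quad\text{and}\quad \E\Big(\int_0^T\|u(t)\|_V^\alpha\dint t\Big)^{\frac p2}.
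\end{equation}
Their proof treats these two quantities one after the other. It uses It\^o's formula for two powers of the norm, two Burkholder--Davis--Gundy estimates, three small absorption parameters and Gronwall's lemma. For existence and uniqueness it refers to the arguments of \cite{LR10,BLZ,NS}, which have to be adapted.

We give a shorter proof of this result (Theorem~\ref{thm:main}), based on three observations.
\begin{itemize}
\item The growth bound on $B$ upgrades \eqref{eq:coercintro} from $p$ to $p+\delta$ for some $\delta>0$. Thus $p$ is not an endpoint exponent.
\item The correction term in \eqref{eq:coercintro} decreases when its denominator is enlarged. We may therefore replace $\|u\|_H^2$ by an energy $Y$ which also contains $\int\|u\|_V^\alpha\dint t$, and which controls both quantities in \eqref{eq:twoterms}.
\item If $S$ is the running maximum of $Y$, then It\^o's formula for $Y^{(p+\delta)/2}S^{-\delta/2}$ bounds $S^{p/2}$ by the data plus a local martingale. One then takes expectations.
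\end{itemize}
Each of these has precedents, which are listed in Remark~\ref{rem:comparison}.

Section~\ref{sec:main} contains the statement. In Section~\ref{sec:proof} we prove the a priori estimate, and then existence and uniqueness. Apart from textbook facts we quote only two classical results: It\^o's formula for $\|\cdot\|_H^2$, and the solvability of finite-dimensional SDEs. Neither involves $p$. Applications of the theorem can be found in \cite[Section~4]{GHV}.

\section{Setting and main result}\label{sec:main}

Let $U$ and $H$ be real separable Hilbert spaces, and let $V$ be a reflexive Banach space with a continuous dense embedding into $H$. Then $H$ is dense in $V^*$, so $V^*$ and $V$ are separable. We write $\lb\cdot,\cdot\rb$ for the duality, and $\calL_2=\calL_2(U,H)$ for the Hilbert--Schmidt operators. Fix $T>0$, a filtered probability space $(\Omega,\mathcal A,(\F_t)_{t\ge0},\P)$ satisfying the usual conditions, and a $U$-cylindrical $(\F_t)$-Brownian motion $W$. The symbol $\mathcal P$ stands for the progressive $\sigma$-algebra. The variables $(t,\omega)$ are usually suppressed.

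\subsection{Assumptions}

The hypotheses are those of \cite[Assumptions~2.1]{GHV}.

\begin{assumptions}\label{ass}
The maps $A:[0,T]\times\Omega\times V\to V^*$ and $B:[0,T]\times\Omega\times V\to\calL_2$ are $\mathcal P\otimes\mathcal B(V)$-measurable. There are constants
\[
\alpha>1,\quad \beta\ge0,\quad p\ge\beta+2,\quad \theta>0,\quad K,K_c,K_A,K_B,K_\alpha\ge0
\]
and a function $f\in L^{p/2}(\Omega;L^1(0,T))$ such that, with $\alpha'=\frac{\alpha}{\alpha-1}$ and
\[
\rho(v)=K(1+\|v\|_V^\alpha)(1+\|v\|_H^\beta),
\]
the following hold for all $u,v,w\in V$.
\begin{enumerate}[\rm({H}1)]
\item The function $\lambda\mapsto\lb A(u+\lambda v),w\rb$ is continuous on $\R$.
\item $2\lb A(u)-A(v),u-v\rb+\|B(u)-B(v)\|_{\calL_2}^2\le\rho(v)\|u-v\|_H^2$.
\item If $v\ne0$, then \eqref{eq:coercintro} holds.
\item $\|A(v)\|_{V^*}^{\alpha'}\le K_A(f+\|v\|_V^\alpha)(1+\|v\|_H^\beta)$.
\item $\|B(v)\|_{\calL_2}^2\le f+K_B\|v\|_H^2+K_\alpha\|v\|_V^\alpha$.
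\end{enumerate}
\end{assumptions}

As usual, these conditions may fail on a progressive null set of pairs $(t,\omega)$ which does not depend on $u,v,w$. Taking $v=0$ in (H5) shows that $f\ge0$. We do not assume that $f$ is adapted.

\begin{definition}
A \emph{solution} of \eqref{eq:SPDE} is an adapted process $u$ with paths in $C([0,T];H)\cap L^\alpha(0,T;V)$ a.s., such that a.s.
\[
u(t)=u_0+\int_0^tA(s,u(s))\dint s+\int_0^tB(s,u(s))\dint W(s),\qquad t\in[0,T].
\]
\end{definition}

Under integrals, $u$ stands for a $V$-valued progressive process that agrees with $u$ a.e. By (H4) and (H5), the paths of $A(u)$ and $B(u)$ lie in $L^{\alpha'}(0,T;V^*)$ and $L^2(0,T;\calL_2)$, so both integrals exist.

\subsection{Main result}

The following is \cite[Theorem~2.4]{GHV}.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass} hold and let $u_0\in L^p(\Omega,\F_0;H)$. Then \eqref{eq:SPDE} has exactly one solution $u$, and
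\begin{equation}\label{eq:main}
\E\sup_{t\in[0,T]}\|u(t)\|_H^p+\E\Big(\int_0^T\|u\|_V^\alpha\dint t\Big)^{\frac p2}
\le Ce^{CT}\Big[\E\|u_0\|_H^p+\E\Big(\int_0^Tf\dint t\Big)^{\frac p2}\Big],
\end{equation}
where $C$ depends only on $p,\theta,K_c,K_B,K_\alpha$.
\end{theorem}

An explicit form of \eqref{eq:main} is given in Theorem~\ref{thm:apriori}.

\begin{remark}\label{rem:comparison}
The ingredients of the proof are related to earlier work as follows.

Adding a multiple of a growth bound for $B$ to the coercivity condition is done in \cite[Section~2]{NS}, for $B$ of linear growth in $H$. Agresti and Veraar \cite[Section~6]{AV} point out, in a semilinear setting, that linear growth in $V$ provides a small amount of extra coercivity. Treating the norm and the dissipation as one process is a familiar device in energy estimates.

Maximal estimates strictly below the coercivity exponent are obtained in \cite{NS} from Lenglart's inequality. The closest result is the stochastic Gronwall inequality of Hudde, Hutzenthaler and Mazzonetto \cite[Theorem~2.4(ii)]{HHM}, which builds on \cite{Sch}. For adapted $g$ it contains our Lemma~\ref{lem:max}, with a different constant. Its proof rests on a maximal inequality of Ba\~nuelos and Os\k{e}kowski. We argue directly instead, with the running maximum identity of Az\'ema and Yor \cite{AY} (see also \cite{CEO}), in the spirit of the pathwise proofs of Doob's inequalities in \cite{ABPST}.

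For existence we use the Galerkin and weighted monotonicity method of \cite{KR,LR10,BLZ,NS}, with a single weight for all test processes. This weight vanishes at time $T$, which takes the place of the time averaging in \cite{LR15}. Our contribution is the combination of these ideas into a short proof of Theorem~\ref{thm:main}.
\end{remark}

\section{Proof of the main result}\label{sec:proof}

We recall It\^o's formula for the square of the norm, due to Krylov and Rozovskii \cite{KR}. See also \cite[Theorem~2.1]{GS} for a more general statement under the same pathwise integrability conditions.

\begin{lemma}[It\^o's formula for $\|\cdot\|_H^2$]\label{lem:ito}
Let $u_0\in L^2(\Omega,\F_0;H)$. Let $v$, $a$, $b$ be progressive, with paths a.s.\ in $L^\alpha(0,T;V)$, $L^{\alpha'}(0,T;V^*)$, $L^2(0,T;\calL_2)$, respectively. Suppose that the $V^*$-valued process $u(t)=u_0+\int_0^ta\dint s+\int_0^tb\dint W$ equals $v$ a.e. Then $u$ is a continuous adapted $H$-valued process, and a.s.\ for all $t\in[0,T]$,
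\[
\|u(t)\|_H^2=\|u_0\|_H^2+\int_0^t\big(2\lb a,v\rb+\|b\|_{\calL_2}^2\big)\dint s+2\int_0^tb^*u\dint W.
\]
\end{lemma}

\subsection{The a priori estimate}

The moment bounds come from a lemma on scalar processes.

\begin{lemma}\label{lem:max}
Let $1\le q<r$ and $c=\frac{qr}{r-q}$. Let $Y$ be a strictly positive It\^o process on $[0,T]$ with $\mathrm{d}Y=y\dint t+m\dint W$, where $m$ is $U$-valued. Suppose that, for a measurable $g\ge0$,
\begin{equation}\label{eq:drift}
y+\frac{r-1}{2}\,\frac{\|m\|_U^2}{Y}\le g\quad\text{a.e.}
\end{equation}
Then, with $G=\int_0^Tg\dint t$,
\[
\E\sup_{t\in[0,T]}Y(t)^q\le c\,\E Y(0)^q+c^q\,\E G^q.
\]
\end{lemma}

\begin{proof}
Let $S(t)=\sup_{s\le t}Y(s)$. This process is continuous and increasing, and $\mathrm{d}S$ is carried by $\{Y=S\}$. Hence $Y^r\dint(S^{q-r})=S^r\dint(S^{q-r})=-\frac{r-q}{q}\dint(S^q)$. By the product rule, It\^o's formula for $Y^r$, \eqref{eq:drift} and $Y\le S$,
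\[
\mathrm{d}\Big(Y^rS^{q-r}+\frac{r-q}{q}S^q\Big)=S^{q-r}\dint(Y^r)\le rS^{q-1}g\dint t+rS^{q-r}Y^{r-1}m\dint W.
\]
The expression in brackets starts at $\frac rqY(0)^q$. Integrate, drop the term $Y^rS^{q-r}\ge0$, and multiply by $\frac{q^2}{r-q}$. This gives
\[
qS(t)^q\le cY(0)^q+qS(t)^{q-1}cG+N(t),
\]
where $N$ is a continuous local martingale with $N(0)=0$. By Young's inequality, $qS^{q-1}cG\le(q-1)S^q+c^qG^q$. Thus, pathwise,
\[
S(t)^q\le cY(0)^q+c^qG^q+N(t).
\]
Take expectations along a localizing sequence for $N$ and use monotone convergence.
\end{proof}

\begin{theorem}\label{thm:apriori}
Assume {\rm(H3)--(H5)} with $p\ge2$, and let $u$ be a solution of \eqref{eq:SPDE} with $u_0\in L^p(\Omega,\F_0;H)$. Put
\[
\delta=\frac{\theta}{\theta+2K_\alpha},\qquad\kappa=K_c+K_B,\qquad c=\frac{p(p+\delta)}{2\delta},
\]
and define the energy
\[
\mathcal E(t)=e^{-\kappa t}\|u(t)\|_H^2+\frac\theta2\int_0^te^{-\kappa s}\|u(s)\|_V^\alpha\dint s.
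\]
Then
\begin{equation}\label{eq:apriori}
\E\sup_{t\in[0,T]}\mathcal E(t)^{\frac p2}\le c\,\E\|u_0\|_H^p+(2c)^{\frac p2}\,\E\Big(\int_0^Tf\dint t\Big)^{\frac p2}.
\end{equation}
In particular, \eqref{eq:main} holds with $C=\max\big\{\frac{p\kappa}2,\,(1+(2/\theta)^{p/2})(2c)^{p/2}\big\}$.
\end{theorem}

\begin{proof}
\textit{Step 1: Raising the exponent.}
We have $\|B(v)^*v\|_U\le\|B(v)\|_{\calL_2}\|v\|_H$, $\delta\le1$ and $\delta K_\alpha\le\theta/2$. So adding $\delta$ times (H5) to (H3) gives
\begin{equation}\label{eq:improved}
2\lb A(v),v\rb+\|B(v)\|_{\calL_2}^2+(p+\delta-2)\frac{\|B(v)^*v\|_U^2}{\|v\|_H^2}\le-\frac\theta2\|v\|_V^\alpha+2f+\kappa\|v\|_H^2.
\end{equation}
By (H5) this also holds for $v=0$, with the convention $0/0=0$.

\smallskip
\textit{Step 2: Applying Lemma~\ref{lem:max}.}
Let $q=\frac p2$, $r=\frac{p+\delta}2$ and $Y=\varepsilon+\mathcal E$, where $\varepsilon>0$. By Lemma~\ref{lem:ito}, $\mathrm{d}Y=y\dint t+m\dint W$ with $m=2e^{-\kappa t}B(u)^*u$ and
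\[
y=e^{-\kappa t}\Big(2\lb A(u),u\rb+\|B(u)\|_{\calL_2}^2+\frac\theta2\|u\|_V^\alpha-\kappa\|u\|_H^2\Big).
\]
Since $Y\ge e^{-\kappa t}\|u\|_H^2$,
\[
\frac{r-1}2\,\frac{\|m\|_U^2}{Y}\le e^{-\kappa t}(p+\delta-2)\frac{\|B(u)^*u\|_U^2}{\|u\|_H^2}.
\]
Hence \eqref{eq:improved} gives \eqref{eq:drift} with $g=2f$. Lemma~\ref{lem:max} and the limit $\varepsilon\downarrow0$ yield \eqref{eq:apriori}. Finally, both $\sup_t\|u(t)\|_H^2$ and $\frac\theta2\int_0^T\|u\|_V^\alpha\dint t$ are at most $e^{\kappa T}\sup_t\mathcal E(t)$, and \eqref{eq:main} follows.
\end{proof}

\begin{remark}
The gain $\delta$ is essential to this argument, because no bound as in Lemma~\ref{lem:max} holds for $r=q$. Indeed, for a real Brownian motion $W$, the process $Y(t)=\exp(\sigma W(t)-\frac12q\sigma^2t)$ satisfies \eqref{eq:drift} with $r=q$ and $g=0$, while $\E\sup_{t\le T}Y(t)^q\to\infty$ as $\sigma\to\infty$.
\end{remark}

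\subsection{Existence and uniqueness}

The Galerkin equations will be solved by the following classical result, see \cite[Theorem~3.1.1]{LR15}.

\begin{lemma}\label{lem:sde}
Let $a$ and $b$ be $\mathcal P\otimes\mathcal B(\R^n)$-measurable maps on $[0,T]\times\Omega\times\R^n$, with values in $\R^n$ and $\R^{n\times d}$, which are continuous in $x\in\R^n$. Suppose that there are processes $k_0,k_1,\ldots\ge0$ with paths in $L^1(0,T)$ such that
\[
2a(x)\cdot x+|b(x)|^2\le k_0(1+|x|^2)\quad\text{for all }x,
\]
and, whenever $j\ge1$ and $|x|,|y|\le j$,
\[
|a(x)|+|b(x)|^2\le k_j,\qquad 2(a(x)-a(y))\cdot(x-y)+|b(x)-b(y)|^2\le k_j|x-y|^2.
\]
Then the SDE with drift $a$ and diffusion coefficient $b$, driven by a $d$-dimensional $(\F_t)$-Brownian motion, has a continuous adapted solution on $[0,T]$ for every $\F_0$-measurable initial value.
\end{lemma}

In \cite{LR15} the $k_j$ are adapted. This is no restriction: by continuity, the smallest admissible $k_j$ is a countable supremum of progressive processes. The continuity required in Lemma~\ref{lem:sde} comes from a standard fact (cf.\ \cite[Remark~2]{NS}).

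\begin{lemma}\label{lem:cont}
Fix $(t,\omega)$ at which {\rm(H1), (H2)} and {\rm(H4)} hold. If $v_k\to v$ in $V$, then $B(v_k)\to B(v)$ in $\calL_2$ and $A(v_k)\to A(v)$ weakly in $V^*$.
\end{lemma}

\begin{proof}
The sequence $A(v_k)$ is bounded by (H4), so (H2) for the pair $(v_k,v)$ gives $B(v_k)\to B(v)$. Let $a$ be the weak limit of a subsequence of $A(v_k)$. For $\eta\in V$ and $\lambda>0$, (H2) for the pair $(v_k,v-\lambda\eta)$ gives in the limit
\[
2\lb a-A(v-\lambda\eta),\eta\rb\le\lambda\rho(v-\lambda\eta)\|\eta\|_H^2.
\]
Letting $\lambda\downarrow0$ and using (H1), we get $\lb a-A(v),\eta\rb\le0$ for all $\eta$. Hence $a=A(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Step 0: Notation.}
We use the following reflexive spaces of progressive processes on $[0,T]\times\Omega$:
\[
\bV=L^\alpha(\mathcal P;V),\qquad\bV^*=L^{\alpha'}(\mathcal P;V^*),\qquad\bL=L^2(\mathcal P;\calL_2).
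\]
Let $M$ be the right-hand side of \eqref{eq:main}, and put
\[
\Phi(v)=\E\esssup_{t\in[0,T]}\|v(t)\|_H^p+\E\Big(\int_0^T\|v\|_V^\alpha\dint t\Big)^{\frac p2}.
\]
The functional $\Phi:\bV\to[0,\infty]$ is convex, and lower semicontinuous by Fatou's lemma. It is therefore weakly lower semicontinuous. Since $\beta\le p-2$, Young's inequality gives
\begin{equation}\label{eq:young}
x(1+y^\beta)\le2x^{p/2}+2(1+y)^p,\qquad x,y\ge0.
\end{equation}
Take $x=\int_0^T(f+\|v\|_V^\alpha)\dint t$ and $y=\esssup_t\|v(t)\|_H$. Then (H4) and (H5) give
\begin{equation}\label{eq:bounded}
\|v\|_{\bV}^\alpha+\|A(v)\|_{\bV^*}^{\alpha'}+\|B(v)\|_{\bL}^2\le C_1(1+\Phi(v)),
\end{equation}
with $C_1$ independent of $v$.

\smallskip
\textit{Step 1: Galerkin approximation.}
Choose an orthonormal basis $(e_i)$ of $H$ which lies in $V$ and has dense span in $V$. Let $H_n=\operatorname{span}\{e_i:i\le n\}$, and $P_nx=\sum_{i\le n}\lb x,e_i\rb e_i$ for $x\in V^*$. Let $Q_n$ be finite-rank orthogonal projections increasing to the identity of $U$. Then $\Pi_nZ=P_nZQ_n$ defines orthogonal projections on $\calL_2$ and on $\bL$, which converge strongly to the identity. For $v,\eta\in H_n$,
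\[
\lb P_nA(v),\eta\rb=\lb A(v),\eta\rb,\qquad(\Pi_nB(v))^*v=Q_nB(v)^*v.
\]
Hence $(P_nA,\Pi_nB)$ satisfies Assumptions~\ref{ass} on $H_n$, equipped with the norms of $V$ and $H$, with the same constants and the same $f$. These coefficients are continuous by Lemma~\ref{lem:cont}. After we set them to zero on the exceptional null set, Lemma~\ref{lem:sde} applies with each $k_j$ a multiple of $1+f$. We obtain $H_n$-valued solutions of
\[
\mathrm{d}u_n=P_nA(u_n)\dint t+\Pi_nB(u_n)\dint W,\qquad u_n(0)=P_nu_0,
\]
and Theorem~\ref{thm:apriori} gives $\Phi(u_n)\le M$.

\smallskip
\textit{Step 2: Weak limits.}
By \eqref{eq:bounded}, along a subsequence,
\[
z_n:=(u_n,A(u_n),B(u_n))\to z:=(u,a,b)\quad\text{weakly in }\bV\times\bV^*\times\bL.
\]
Then $\Phi(u)\le M$, and $\Pi_nB(u_n)\to b$ weakly in $\bL$. For $n\ge i$,
\[
(u_n(t),e_i)_H=(u_0,e_i)_H+\int_0^t\lb A(u_n),e_i\rb\dint s+\int_0^t(\Pi_nB(u_n))^*e_i\dint W.
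\]
The two integrals define bounded linear maps from $\bV^*$ and $\bL$ into $L^1([0,T]\times\Omega)$, so we may pass to the weak limit. It follows that
\begin{equation}\label{eq:limit}
u(t)=u_0+\int_0^ta\dint s+\int_0^tb\dint W
\end{equation}
a.e. By Lemma~\ref{lem:ito} we may take $u$ continuous in $H$, with \eqref{eq:limit} valid for all $t$. Once we know that $a=A(u)$ and $b=B(u)$, the process $u$ is a solution, and $\Phi(u)\le M$ is \eqref{eq:main}.

\smallskip
\textit{Step 3: Identifying $a$ and $b$.}
Call a progressive $V$-valued process $\varphi$ \emph{admissible} if $\|\varphi-u\|_V\le1$. Let $C_0$ be the norm of the embedding of $V$ into $H$, and set
\[
R(t)=\frac1{T-t}+K\big(1+(\|u(t)\|_V+1)^\alpha\big)\big(1+(\|u(t)\|_H+C_0)^\beta\big),\qquad\psi(t)=e^{-\int_0^tR\dint s}.
\]
For admissible $\varphi$ we have $\rho(\varphi)\le R$ and $\Phi(\varphi)<\infty$. The weight $\psi$ is absolutely continuous, positive on $[0,T)$, and satisfies
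\[
\psi'=-R\psi,\qquad\psi(T)=0,\qquad\int_0^TR\psi\dint t=1.
\]
Let $\bH$ be the $L^2$-space of progressive $H$-valued processes for the measure $R\psi\dint t\dint\P$. Then $\|v\|_{\bH}^p\le\Phi(v)$. So $\bH$ contains all admissible processes, and $(u_n)$ is bounded in $\bH$. Moreover, $u_n\to u$ weakly in $\bH$. Indeed, the bounded processes $\eta$ which vanish on $\{R>k\}$ for some $k$ are dense in $\bH$, and for these $R\psi\eta\in\bV^*$.

On $(\bV\cap\bH)\times\bV^*\times\bL$ consider the quadratic form
\[
\mathcal Q(v,x,y)=\E\int_0^T\psi\,\big(2\lb x,v\rb+\|y\|_{\calL_2}^2-R\|v\|_H^2\big)\dint t.
\]
By Lemma~\ref{lem:ito} and the product rule,
\[
\psi(t)\|u(t)\|_H^2=\|u_0\|_H^2+\int_0^t\psi\,\big(2\lb a,u\rb+\|b\|_{\calL_2}^2-R\|u\|_H^2\big)\dint s+N(t),
\]
where $N$ is a local martingale with $N(0)=0$. All other terms are bounded, uniformly in $t$, by an integrable random variable, so $N$ is a martingale. Taking expectations at $t=T$ gives $\mathcal Q(z)=-\E\|u_0\|_H^2$. The same computation for $u_n$ gives
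\begin{equation}\label{eq:Q}
\mathcal Q(z_n)\ge\mathcal Q\big(u_n,A(u_n),\Pi_nB(u_n)\big)=-\E\|P_nu_0\|_H^2\ge\mathcal Q(z).
\end{equation}

Now let $\varphi$ be admissible and $\zeta=(\varphi,A(\varphi),B(\varphi))$. By \eqref{eq:bounded}, $\zeta$ is in the domain of $\mathcal Q$. By (H2), $\mathcal Q(z_n-\zeta)\le0$, and so \eqref{eq:Q} implies
\[
\mathcal Q(z_n-\zeta)-\mathcal Q(z_n)\le-\mathcal Q(z).
\]
The left-hand side is a continuous affine function of $z_n$, hence it converges to $\mathcal Q(z-\zeta)-\mathcal Q(z)$. We conclude that $\mathcal Q(z-\zeta)\le0$, that is,
\begin{equation}\label{eq:minty}
\E\int_0^T\psi\,\big(2\lb a-A(\varphi),u-\varphi\rb+\|b-B(\varphi)\|_{\calL_2}^2\big)\dint t\le\|u-\varphi\|_{\bH}^2.
\end{equation}
The choice $\varphi=u$ shows that $b=B(u)$. Next take $\varphi=u-\lambda\eta$, where $\lambda\in(0,1]$ and $\eta$ is progressive with $\|\eta\|_V\le1$. Then \eqref{eq:minty} gives
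\[
2\,\E\int_0^T\psi\,\lb a-A(u-\lambda\eta),\eta\rb\dint t\le\lambda\|\eta\|_{\bH}^2.
\]
By (H4) and \eqref{eq:young}, $\|A(u-\lambda\eta)\|_{V^*}^{\alpha'}$ has an integrable majorant independent of $\lambda$. Letting $\lambda\downarrow0$ and using (H1), we find $\E\int_0^T\psi\lb a-A(u),\eta\rb\dint t\le0$ for all such $\eta$. Hence $a=A(u)$.

\smallskip
\textit{Step 4: Uniqueness.}
Let $u$ and $v$ be solutions with initial value $u_0$. Then $\int_0^T\rho(v)\dint t<\infty$ a.s. By Lemma~\ref{lem:ito}, the product rule and (H2),
\[
0\le e^{-\int_0^t\rho(v)\dint s}\|u(t)-v(t)\|_H^2\le N(t),
\]
where $N$ is a continuous local martingale with $N(0)=0$. A nonnegative local martingale starting at zero vanishes identically, so $u=v$.
\end{proof}

\end{document}
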